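\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the $L^2$-bound for the Euler class of bounded mean curvature foliations on closed Riemannian 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D.~Bolotov bounded the $L^2$-norm of the Euler class of a transversely oriented foliation of a closed oriented irreducible Riemannian 3-manifold by a constant depending on the volume, the injectivity radius, the sectional curvature and the mean curvature of the leaves. We derive this theorem from two integrations by parts and Bochner's formula. The proof needs neither irreducibility nor the injectivity radius, and it gives an explicit constant.

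\medskip
\noindent\emph{Key words:} foliation, 3-manifold, Euler class, mean curvature, integral formula.
\end{abstract}

\section{Introduction}

Throughout the paper, $\F$ is a $C^\infty$ transversely oriented two-dimensional foliation of a closed oriented Riemannian 3-manifold $(M^3,g)$. We write $H$ for the mean curvature of the leaves, $K$ for the sectional curvature of $M^3$, and $e(\F)\in H^2(M^3;\R)$ for the real Euler class of the plane bundle $T\F$.

If some metric makes $H$ vanish, then $\F$ is called \emph{taut} (see \cite{Sul}). In this case W.~Thurston's inequality \cite{Th} gives $|e(\F)[\Sigma]|\le-\chi(\Sigma)$ for every closed connected oriented surface $\Sigma\subset M^3$ of positive genus. Hence the taut foliations of $M^3$ have only finitely many Euler classes. D.~Bolotov showed in \cite{B1} that $\F$ is taut as soon as $|H|$ is small enough. For an arbitrary bound on $|H|$, when Reeb components may occur, he obtained the following.

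\begin{theorem}[{\cite[Main theorem]{B2}}]\label{bol}
Fix $V_0,i_0,H_0>0$ and $k_0\le K_0$. Assume that $M^3$ is irreducible, that $|H|\le H_0$, and that
\begin{enumerate}
\item $\Vol(M^3)\le V_0$;
\item $k_0\le K\le K_0$;
\item $\operatorname{inj}(M^3)\ge i_0$, and also $\frac{\pi}{2\sqrt{K_0}}\ge i_0$ if $K_0>0$.
\end{enumerate}
Then $\|e(\F)\|_{L^2}\le C_1$, where $C_1$ depends only on $V_0,i_0,k_0,K_0,H_0$.
\end{theorem}

The proof in \cite{B2} controls the Reeb components by Novikov's theorem and systolic inequalities. It then selects a level surface of a harmonic map $M^3\to S^1$ by means of D.~Stern's inequality \cite{St}, and counts the tangencies of this surface with $\F$ after surgeries and an analysis of vanishing cycles. The estimate was later applied to the dual Thurston norm in \cite{B3}. We know of no other proof.

In this paper we prove the following stronger statement by a direct computation.

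\begin{theorem}[Main theorem]\label{main}
Fix $V_0,H_0>0$ and $k_0\le K_0$. Assume that $|H|\le H_0$ and that
\begin{enumerate}
\item $\Vol(M^3)\le V_0$;
\item $k_0\le K\le K_0$.
\end{enumerate}
Then
\[
\|e(\F)\|_{L^2}\le C_1:=5\max\{|k_0|,|K_0|,H_0^2\}\,\sqrt{V_0}.
\]
\end{theorem}

\begin{corollary}[cf.\ \cite{B2}]\label{finite}
Fix $(M^3,g)$, irreducible or not, and $H_0>0$. The classes $e(\F)$ of the foliations with $|H|\le H_0$ form a finite set.
\end{corollary}

\begin{remark}
The idea is the following. Let $n$ be the unit normal of $\F$. A classical identity bounds the shape operator $A$ of the leaves in $L^2$ in terms of $H$ and the Ricci curvature. The curvature form representing $e(\F)$ involves, besides $A$, the vector $\nabla_nn$, for which we have no bound. Proposition~\ref{euler} shows that one integration by parts removes this vector.
\end{remark}

\begin{remark}
As in \cite{B2}, we estimate $e(\F)$ by pairing it with harmonic 1-forms. Proposition~\ref{euler} is a consequence of the structure equations and is related to the divergence formulas for Newton transformations in \cite{AW,CSC}; we have not seen it stated, or used to bound the Euler class. The ingredients of Lemmas~\ref{weight} and~\ref{bound} are known, and are credited where they appear.
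\end{remark}

\section{Background material}

This section fixes notation and lists the textbook facts that we use. Functions are integrated over $M^3$ against the volume form $\mu$. Tensors carry the Hilbert--Schmidt norm $|\cdot|$. We write $\|\cdot\|$ for the $L^2$-norm and $\Delta=\Div\nabla$ for the Laplacian on functions.

\subsection{Extrinsic geometry of the leaves}

Let $n$ be the positive unit normal field of $\F$. The shape operator $AX=\nabla_Xn$, $X\in T\F$, is symmetric because $T\F$ is integrable. Its eigenvalues $\kappa_1,\kappa_2$ satisfy
\[
\kappa_1+\kappa_2=\Div n=2H,\qquad |\det A|=|\kappa_1\kappa_2|\le\tfrac12|A|^2.
\]
The sign convention for $H$ does not affect Theorem~\ref{main}. The \emph{Newton transformation} $T=2H\,\mathrm{Id}-A$ of $T\F$ has eigenvalues $\kappa_2,\kappa_1$, so $|T|=|A|$. For a 1-form $\alpha$ and an orthonormal basis $e_1,e_2$ of $T\F$ we put
\[
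\langle T,\nabla\alpha\rangle=\sum_{i=1}^2(\nabla_{e_i}\alpha)(Te_i),
\qquad\text{so that}\qquad
|\langle T,\nabla\alpha\rangle|\le|A|\,|\nabla\alpha|.
\]

\subsection{Harmonic forms and Bochner's formula}

The $L^2$-norm of a de Rham class is the infimum of the $L^2$-norms of the closed forms representing it. By Hodge theory it is attained at the harmonic representative.

For a harmonic 1-form $\alpha$, Bochner's formula \cite[Chapter 9]{Pet} reads
\begin{equation}\label{boch}
\tfrac12\Delta|\alpha|^2=|\nabla\alpha|^2+\Ric(\alpha,\alpha).
\end{equation}
For any closed 1-form $\gamma$, its integrated version is $\|\nabla\gamma\|^2+\int\Ric(\gamma,\gamma)=\|\delta\gamma\|^2$. In particular,
\begin{equation}\label{iboch}
\|\nabla\gamma\|^2\le\|\delta\gamma\|^2+2\|\gamma\|^2
\qquad\text{if } d\gamma=0\text{ and }\Ric\ge-2g.
\end{equation}
We also use that the positive self-adjoint elliptic operator $2-\Delta$ is a bijection of $C^\infty(M^3)$.

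\subsection{Euler form of a foliation}\label{frames}

Take a local positive orthonormal frame $e_1,e_2,e_3=n$, with dual coframe $\theta_1,\theta_2,\theta_3$ and connection forms $\omega_{ij}=\langle\nabla e_i,e_j\rangle$. Put $\tau_i=\omega_{i3}\wedge\theta_3$ for $i=1,2$. Cartan's structure equations give
\begin{equation}\label{cartan}
d\theta_1=\omega_{12}\wedge\theta_2+\tau_1,\qquad
d\theta_2=-\omega_{12}\wedge\theta_1+\tau_2.
\end{equation}
Rotating $(e_1,e_2)$ through a variable angle $\varphi$ replaces $\omega_{12}$ by $\omega_{12}+d\varphi$. Thus $\Omega=-d\omega_{12}$ is a globally defined closed 2-form. It is the curvature of the induced metric connection on $T\F$, and therefore \cite[Appendix C]{MS}
\begin{equation}\label{cw}
[\Omega]=2\pi\,e(\F).
\end{equation}
On a leaf, $\Omega$ restricts to the Gaussian curvature times $\theta_1\wedge\theta_2$. Hence the Gauss equation gives
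\begin{equation}\label{gauss}
\Omega\wedge\theta_3=\bigl(K(T\F)+\det A\bigr)\mu,
\end{equation}
where $K(T\F)$ is the sectional curvature of $M^3$ on the plane tangent to the leaf.

\section{Preliminary results}

\subsection{An integral formula for the Euler form}

\begin{proposition}\label{euler}
For every smooth 1-form $\alpha$ on $M^3$,
\begin{equation}\label{key}
\int\Omega\wedge\alpha
=\int\Bigl(\alpha(n)\bigl(K(T\F)+3\det A\bigr)-\langle T,\nabla\alpha\rangle\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
In a frame as in subsection~\ref{frames}, write $\alpha=a_1\theta_1+a_2\theta_2+a_3\theta_3$ and set
\[
\eta=a_2\tau_1-a_1\tau_2 .
\]
Since $\omega_{i3}=-\langle e_i,\nabla n\rangle$, a rotation of $(e_1,e_2)$ turns the pairs $(a_1,a_2)$ and $(\tau_1,\tau_2)$ through the same angle. So $\eta$ is a globally defined 2-form.

We compute $d\eta$ at a point $p$. By prescribing $\varphi$ and $d\varphi$ at $p$, we may assume that $Ae_i=\kappa_ie_i$ and $\omega_{12}=0$ at $p$. Applying $d$ to \eqref{cartan}, we get at $p$
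\[
d\tau_1=\Omega\wedge\theta_2,\qquad d\tau_2=-\Omega\wedge\theta_1 .
\]
For $i=1,2$ we also have $\omega_{i3}\equiv-\kappa_i\theta_i$ modulo $\theta_3$ and $\nabla_{e_i}e_i=-\kappa_in$ at $p$, whence
\[
\tau_i=-\kappa_i\,\theta_i\wedge\theta_3,\qquad
e_i(a_i)=(\nabla_{e_i}\alpha)(e_i)-\kappa_ia_3 .
\]
Consequently,
\begin{align*}
d\eta&=a_2\,d\tau_1-a_1\,d\tau_2+da_2\wedge\tau_1-da_1\wedge\tau_2\\
&=\Omega\wedge(a_1\theta_1+a_2\theta_2)+\bigl(\kappa_1e_2(a_2)+\kappa_2e_1(a_1)\bigr)\mu\\
&=\Omega\wedge\alpha-\alpha(n)\,\Omega\wedge\theta_3+\bigl(\langle T,\nabla\alpha\rangle-2\alpha(n)\det A\bigr)\mu .
\end{align*}
The last line does not depend on $e_1,e_2$, and $p$ was arbitrary. Substituting \eqref{gauss} and using $\int d\eta=0$, we obtain \eqref{key}.
\end{proof}

\subsection{Upper bounds for the shape operator}

For $f=1$ the next identity is classical (see \cite{BLR} for constant curvature, and \cite[Proposition 2.14]{BKO} for the divergence formula behind it). The device of exchanging $\nabla_nn$ for the Hessian of a test function appears in the work of J.~E.~Sampaio and E.~C.~da~Silva on foliations by hypersurfaces of constant mean curvature \cite[Lemma 3.2]{SS1}, \cite{SS2}.

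\begin{lemma}\label{weight}
For every $f\in C^\infty(M^3)$,
\[
\int f|A|^2=\int\Bigl(f\bigl(4H^2-\Ric(n,n)\bigr)+4H\,n(f)+\Hess f(n,n)\Bigr).
\]
\end{lemma}

\begin{proof}
Commuting the covariant derivatives in $\nabla_i(n^j\nabla_jn^i)$ gives
\[
\Div(\nabla_nn)=\tr\bigl((\nabla n)^2\bigr)+n(\Div n)+\Ric(n,n).
\]
The endomorphism $\nabla n$ takes values in $T\F$ and restricts there to the symmetric operator $A$. So $\tr((\nabla n)^2)=\tr(A^2)=|A|^2$. With $Z=\nabla_nn-2Hn$ we therefore have
\begin{align*}
\Div(fZ)&=Z(f)+f\bigl(|A|^2+\Ric(n,n)-4H^2\bigr),\\
\Div\bigl(n(f)\,n\bigr)&=Z(f)+4H\,n(f)+\Hess f(n,n).
\end{align*}
Subtract the second line from the first and integrate.
\end{proof}

To control the term $\alpha(n)\det A$ in \eqref{key} we would like to take $f=|\alpha|$. We use a smooth majorant instead. It comes from the standard combination of Kato's inequality with the maximum principle (cf.\ \cite{HSU}).

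\begin{lemma}\label{bound}
Assume that $\Ric\ge-2g$ and $|H|\le1$, and put $V=\Vol(M^3)$. Then $\|A\|^2\le6V$, and every harmonic 1-form $\alpha$ satisfies
\[
\int|\alpha|\,|A|^2\le17\sqrt V\,\|\alpha\| .
\]
\end{lemma}

\begin{proof}
For $f\ge0$, Lemma~\ref{weight} gives
\begin{equation}\label{fA}
\int f|A|^2\le\int\bigl(6f+4|\nabla f|+|\Hess f|\bigr).
\end{equation}
The case $f=1$ is the first assertion.

Let $w=\sqrt{|\alpha|^2+\varepsilon}$, where $\varepsilon>0$. Then $|\nabla w|\le|\nabla\alpha|$, so by \eqref{boch}
\[
w\Delta w=\tfrac12\Delta|\alpha|^2-|\nabla w|^2\ge\Ric(\alpha,\alpha)\ge-2w^2 .
\]
In other words, $(2-\Delta)w\le4w$. Define $f\in C^\infty(M^3)$ by
\[
(2-\Delta)f=4w .
\]
At a minimum point of $f-w$ we have $2(f-w)\ge\Delta(f-w)\ge0$. Hence $f\ge w\ge|\alpha|$ everywhere. Squaring the equation for $f$, integrating, and applying \eqref{iboch} to $\gamma=df$, we find
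\[
16\|w\|^2=4\|f\|^2+4\|\nabla f\|^2+\|\Delta f\|^2
\ge4\|f\|^2+2\|\nabla f\|^2+\|\Hess f\|^2 .
\]
Now \eqref{fA} and the Cauchy--Schwarz inequality yield
\begin{align*}
\int|\alpha|\,|A|^2
&\le\sqrt V\,\bigl(3\cdot2\|f\|+\sqrt8\cdot\sqrt2\,\|\nabla f\|+\|\Hess f\|\bigr)\\
&\le\sqrt V\,\sqrt{9+8+1}\cdot4\|w\|\le17\sqrt V\,\|w\| .
\end{align*}
It remains to let $\varepsilon\to0$.
\end{proof}

\section{Proof of Main Theorem}

Put $\lambda=\max\{|k_0|,|K_0|,H_0^2\}>0$ and $V=\Vol(M^3)$. Passing from $g$ to $\lambda g$ divides $K$ and $H^2$ by $\lambda$. It multiplies the $L^2$-norm of a 2-form by $\lambda^{-1/4}$ and $\sqrt V$ by $\lambda^{3/4}$, so it also divides $\|e(\F)\|/\sqrt V$ by $\lambda$. It is therefore enough to prove that
\[
\|e(\F)\|\le5\sqrt V\qquad\text{when } |K|\le1\text{ and }|H|\le1 .
\]
In this case $\Ric\ge-2g$.

Let $\beta$ be the harmonic 2-form representing $e(\F)$, and let $\alpha=*\beta$. Then $\alpha$ is harmonic, $\|\alpha\|=\|e(\F)\|$, and $\|\nabla\alpha\|\le\sqrt2\,\|\alpha\|$ by \eqref{iboch}. Since $\alpha$ is closed, \eqref{cw} and Stokes' theorem give $\int\Omega\wedge\alpha=2\pi\int\beta\wedge*\beta=2\pi\|\alpha\|^2$. By Proposition~\ref{euler} and Lemma~\ref{bound},
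\begin{align*}
2\pi\|\alpha\|^2
&\le\int|\alpha|+\frac32\int|\alpha|\,|A|^2+\|A\|\,\|\nabla\alpha\|\\
&\le\Bigl(1+\frac{51}2+\sqrt{12}\Bigr)\sqrt V\,\|\alpha\|\le30\sqrt V\,\|\alpha\| .
\end{align*}
Thus $\|e(\F)\|\le\frac{15}{\pi}\sqrt V\le5\sqrt V$. This proves Theorem~\ref{main}, and with it Theorem~\ref{bol}. \qed

\medskip
Corollary~\ref{finite} follows because the classes $e(\F)$ lie in the image of $H^2(M^3;\Z)$. This image is a lattice in the finite-dimensional space $H^2(M^3;\R)$, so it meets every ball in a finite set.

\end{document}
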